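\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hyp}{hyp}
\newcommand{\RiHom}{\mathrm{R}\underline{\mathrm{Hom}}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
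\newcommand{\Dual}{\mathbb{D}}
\newcommand{\Dcat}{\mathrm{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}

\title{On residual intersections and Euler classes via the filtered Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bachmann--Wickelgren formula for the Witt-valued Euler class of an almost complete intersection, and of the duality theorem for residual intersections on which it rests. The argument combines textbook duality with a filtration of the Koszul complex, and assumes no result about residual intersections. It also recovers Ulrich's Cohen--Macaulayness theorem and lifts the formula to the Grothendieck--Witt group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Residual intersections and quadratic Euler classes}
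When $s$ equations on a Gorenstein scheme vanish in codimension $s$, their Koszul complex is a self-dual resolution of the zero locus. It determines the canonical module of that locus, and it exhibits the Euler class of the equations as the pushforward of a bilinear form. Suppose now that the equations, which generate an ideal $J$, also vanish on a subscheme $Z(I)$ of smaller codimension. What remains after discarding $Z(I)$ is defined by $K=J:I$. It is called a residual intersection if it has codimension at least $s$.

The algebraic study of these schemes goes back to Artin--Nagata \cite{AN}, Huneke \cite{Hun} and Huneke--Ulrich \cite{HU}. Put $t=s-\codim I$. Under conditions on the local generators of $I$ and on the depths of its powers, Ulrich \cite{Ulr} proved that $Z(K)$ is Cohen--Macaulay with canonical module $I^{t+1}/JI^t$. Eisenbud--Ulrich \cite{EU} showed that multiplication into this module gives perfect pairings, which settled a conjecture of van Straten--Warmt \cite{vSW}. Building on these papers, Bachmann--Wickelgren \cite{BW} made the description of the canonical module independent of choices. They deduced their main result, a formula for the Witt-valued Euler class of a section that vanishes along a curve.

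We reprove both theorems, under the same hypotheses, starting from basic facts about Gorenstein rings. We do not revisit the two enumerative examples in \cite[\S\S2,3]{BW}, which are independent of these theorems.

\subsection{Organization}
The next two subsections describe \S\ref{sec:res} and \S\ref{sec:aci}, compare the arguments with the earlier ones, and say which ideas are borrowed. The facts from duality theory that we assume are listed in \S\ref{subsec:background}.

\subsection{Duality from the filtered Koszul complex (\S\ref{sec:res})}
The weak and strong hypotheses below are those of \cite{EU,BW}; see Definition \ref{def:hyp}.

\begin{theorem}[see Proposition \ref{prop:global-free} and Theorem \ref{thm:global}]\label{thm:A}
Let $K=J:I$ be a residual intersection on a Gorenstein scheme $X$, and let $i\colon Q=Z(K)\to X$ be the inclusion.
\begin{enumerate}
\item Under the weak hypothesis, $J/KJ$ is locally free of rank $s$ on $Q$.
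\item Under the strong hypothesis, there is a canonical isomorphism
\[ I^{t+1}/JI^t\otimes\det(J/KJ)^*\simeq\Sigma^s i^!\calO_X. \]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{BW}. The proof there is the only earlier one known to us. It puts the generators of $J$ in general position and runs three inductions along the resulting chain of intermediate residual intersections. These inductions rely on Ulrich's theorem, on \cite[Corollary 1.6 and Lemma 2.7]{Ulr}, and on \cite[Proposition 3.3, Theorem 4.1 and Corollary 4.3]{EU}.

We need neither the chain nor any of these results. Over a local ring $R$ of $X$, filter the Koszul complex of $J$ by the subcomplexes
\[ \Kos^j=\bigl(\cdots\to I^{j-2}\Lambda^2R^s\to I^{j-1}R^s\to I^j\bigr). \]
The depth conditions say that restriction from $\Kos$ to $\Kos^j$ does not change $\Ext^q(-,R)$ for large $q$ (Lemma \ref{lem:restriction}). We use this first to prove that $\Kos^{t+1}$ resolves $M=I^{t+1}/JI^t$. The cases $j=t+1$, $t$ and $t-1$ of the same lemma then show, respectively, that $\Ext^s(M,R)$ is cyclic, that its annihilator is $K$, and that $J/KJ$ is free. Ulrich's theorem comes out as a consequence (Remark \ref{rmk:ulrich}).

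The complex $\Kos^{t+1}$, the formula for the isomorphism, the check that it is independent of generators, and the method of globalization are taken from \cite[\S4]{BW}. Proving exactness of a complex where $I=J$ and then applying the Peskine--Szpiro acyclicity lemma \cite{PS} is the strategy of Hassanzadeh \cite{Has}, continued in \cite{HN,CNT}. Those papers use different complexes and assume sliding depth conditions. In that setting Hassanzadeh--Na\'eliton \cite{HN} showed that $I$ annihilates the positive Koszul homology of $J$, and we prove part (1) through an analogous statement. The use of $\Ext$ vanishing in place of depth conditions follows Chardin--Eisenbud--Ulrich \cite{CEU}. The exactness we need when $I=J$ is of a kind familiar from the work of Herzog--Simis--Vasconcelos \cite{HSV}; we give a direct argument for it.

\subsection{The Euler class of an almost complete intersection (\S\ref{sec:aci})}
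Let $X$ be a regular scheme on which $2$ is invertible. Assume that $X$ is equidimensional of dimension $s$, in the sense that every closed point has codimension $s$. Let $\sigma$ be a section of a rank $s$ vector bundle $V$ whose zero scheme $Z=Z(J)$ has dimension $1$. Let $Z_0=Z(I)$ be obtained from $Z$ by removing its isolated and embedded points, and let $i\colon Q=Z(J:I)\to X$.

\begin{theorem}[see Theorem \ref{thm:euler} and Remark \ref{rmk:special}]\label{thm:B}
Assume that $Q$ satisfies the strong hypothesis. Then multiplication
\[ c\colon I/J\otimes I/J\to I^2/JI\simeq i^!\Sigma^s\det V^* \]
is a non-degenerate form on $Q$, and $e(V,\sigma)=i_*(c)$ in the Witt group $\W_Z(X,\Sigma^s\det V^*)$.
\end{theorem}

This is \cite[Theorems 1.3 and 5.7]{BW}. The proof there computes the duals of the Koszul homology modules following \cite{vSW}, performs algebraic surgery, and then identifies the resulting form. The last step uses the multiplication $\Kos^1\otimes\Kos^1\to\Kos^2$. We keep that idea and replace the rest by the evident exact sequence
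\[ 0\to\Kos^1\to\Kos\oplus I/J\to\calO_X/J\to0. \]
By Lemma \ref{lem:restriction} and a codimension count, its outer terms are dual to each other, and $\Kos^1$ turns out to be a Lagrangian for the difference of the two forms. The argument works on Gorenstein schemes and in any dimension, as long as the excess is one. It gives the formula $e(V,\sigma)=i_*(c)+\hyp(\calO_{Z_0})$ in the Grothendieck--Witt group. This refinement is not stated in \cite{BW}, although in their setting it can also be read off from the surgery.

\subsection{Conventions and standard facts}\label{subsec:background}
Rings are noetherian, schemes are locally noetherian, and modules are finitely generated. Complexes are bounded and graded homologically, and $\Sigma$ raises degrees by one. A complex in degrees $\ge0$ is \emph{acyclic} if its homology vanishes in positive degrees, and \emph{exact} if all its homology vanishes. We put $I^j=R$ for $j\le0$, give the unit ideal codimension $\infty$, and write $\mu$ for the minimal number of generators.

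For a complex $C$ over a ring $R$ we abbreviate
\[ E^q(C)=\Ext^q_R(C,R)=\Hom_{\Dcat(R)}(C,\Sigma^qR). \]
Filtering $C$ by truncations shows that $E^q(C)=0$ if $E^{q-n}(C_n)=0$ for all $n$, and also if $E^{q-n}(H_nC)=0$ for all $n$. If $C$ has homology in degrees $\ge0$ and $F$ is a module or sheaf, then maps $C\to F$ in the derived category are the same as maps $H_0C\to F$.

We use three standard facts.
\begin{enumerate}
\item[(F1)] Let $R$ be a Gorenstein local ring of dimension $d$ and $F\ne0$ a module. The least $q$ with $E^q(F)\ne0$ is the codimension of the support of $F$, and the greatest is $d-\depth F$ \cite[Corollary 3.5.11]{BH}. In particular $E^q(F)=0$ for $q>d$.

\item[(F2)] Let $\Kos=\Lambda^\bullet V^*$ be the Koszul complex of a section of a rank $s$ bundle $V$, and let $\alpha\colon\Kos\to\Sigma^s\det V^*$ be the projection to its top term. The homology of $\Kos$ is supported on the zero scheme of the section, and $(x,y)\mapsto\alpha(x\wedge y)$ is a perfect symmetric pairing of complexes \cite[Propositions 17.14 and 17.15]{Eis}.

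\item[(F3)] For a closed immersion $i\colon Q\to X$, the right adjoint $i^!$ of $i_*$ commutes with localization and satisfies $i_*\RiHom(F,i^!L)\simeq\RiHom(i_*F,L)$. If $X$ is Gorenstein of finite dimension and $L$ is a shifted line bundle, then $L$ and $i^!L$ are dualizing complexes. For a dualizing complex $\omega$ one has $\RiHom(\omega,\omega)\simeq\calO$, and $\RiHom(-,\omega)$ is an anti-equivalence of the bounded coherent derived category \cite[III \S6, V \S\S2,9]{Har}.
\end{enumerate}

\section{Duality for residual intersections}\label{sec:res}

\subsection{The hypotheses}
Until \S\ref{subsec:global} we fix a Gorenstein local ring $R$ of dimension $d$, ideals $J=(a_1,\dots,a_s)\subset I$, and an integer $t\ge-1$. We put
\[ K=J:I,\qquad g=s-t,\qquad M=I^{t+1}/JI^t. \]
Unit ideals are allowed.

\begin{definition}\label{def:hyp}
Consider the following conditions.
\begin{enumerate}
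\item[$(G_s)$] $\mu(I_P)\le\codim P$ for all primes $P\supset I$ with $\codim P<s$.
\item[$(D_k)$] $E^q(R/I^j)=0$ whenever $j\le k$ and $q\ge g+j$.
\end{enumerate}
The \emph{weak hypothesis} is that $\codim I\ge g$, that $\codim K\ge s$, and that $G_s$ and $D_{t-1}$ hold. The \emph{strong hypothesis} is that moreover $D_{t+1}$ holds.
\end{definition}

\begin{remark}\label{rmk:hyp}
If $g=\codim I$, then by (F1) the condition $D_k$ says that $\depth R/I^j\ge\dim R/I-j+1$ for $1\le j\le k$. So we recover the hypotheses of \cite[\S1]{EU} and \cite[\S4.1]{BW}. The value $t=-1$ covers the case $\codim I>s$, which is allowed in \cite[\S4.6]{BW} and involves no depth condition. In the form given here, the hypotheses pass to every localization of $R$ with the same $s$ and $t$.
\end{remark}

\begin{remark}\label{rmk:module}
Under the weak hypothesis $M$ is an $R/K$-module. For $t\ge0$ this follows from $KI\subset J$. For $t=-1$ we must see that $J=K$, and we may assume $J\ne R$. The set $Z(J)=Z(I)\cup Z(K)$ has codimension $\ge s$, so $J$ is a complete intersection and its associated primes have codimension $s$. None of them contains $I$, whence $J:I=J$.
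\end{remark}

\subsection{The filtered Koszul complex}
For $0\le r\le s$ let $\Kos_r$ be the Koszul complex of $a_1,\dots,a_r$. For $j\in\mathbb Z$ let $\Kos^j_r\subset\Kos_r$ be the subcomplex whose term in degree $n$ is $I^{j-n}\Lambda^nR^r$. We omit the subscript when $r=s$. Then
\[ I\cdot\Kos^j\subset\Kos^{j+1},\qquad \Kos^j\wedge\Kos^k\subset\Kos^{j+k},\qquad H_0(\Kos^j)=I^j/JI^{j-1}. \]
Separating the terms that involve the last basis vector gives exact sequences
\begin{equation}\label{eq:add-generator}
0\to\Kos^j_r\to\Kos^j_{r+1}\to\Sigma\Kos^{j-1}_r\to0\qquad(0\le r<s).
\end{equation}

\begin{lemma}[Restriction]\label{lem:restriction}
Assume $D_j$. Then $E^q(\Kos_r)\to E^q(\Kos^j_r)$ is injective for $q\ge g+j$ and surjective for $q\ge g+j-1$.
\end{lemma}
\begin{proof}
In degree $n$ the quotient $\Kos_r/\Kos^j_r$ is a sum of copies of $R/I^{j-n}$, and $E^{q-n}(R/I^{j-n})=0$ for $q\ge g+j$. Hence $E^q(\Kos_r/\Kos^j_r)=0$ for $q\ge g+j$. Now use the long exact sequence.
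\end{proof}

A cycle $z$ of degree $n$ in $\Kos$ defines a chain map $\alpha_z=\alpha(z\wedge-)\colon\Sigma^n\Kos\to\Sigma^sR$. By (F2), the assignment $[z]\mapsto\alpha_z$ is an isomorphism $H_n(\Kos)\simeq E^{s-n}(\Kos)$.

\begin{corollary}\label{cor:annihilate}
Assume $D_{t-n}$, and let $z$ be a cycle of degree $n$. If $\alpha_z$ restricts to zero in $E^{s-n}(\Kos^{t+1-n})$, then $I\cdot[z]=0$ in $H_n(\Kos)$.
\end{corollary}
\begin{proof}
Let $b\in I$. Multiplication by $b$ maps $\Kos^{t-n}$ into $\Kos^{t+1-n}$, so $\alpha_{bz}$ restricts to zero in $E^{s-n}(\Kos^{t-n})$. This restriction map is injective by Lemma \ref{lem:restriction}, because $s-n=g+(t-n)$.
\end{proof}

\subsection{Acyclicity}
We use the acyclicity lemma of \cite{PS} in the following form.

\begin{lemma}\label{lem:PS}
Let $C$ be a complex in degrees $\ge0$. If $H_nC$ has finite length for all $n>0$ and $E^q(C)=0$ for all $q>d$, then $C$ is acyclic.
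\end{lemma}
\begin{proof}
Otherwise let $n>0$ be maximal with $H_nC\ne0$. By (F1) the homology in lower degrees contributes nothing to $E^q$ for $q\ge d+n$. Hence $E^{d+n}(C)\simeq E^d(H_nC)$, and this is non-zero by (F1).
\end{proof}

\begin{proposition}\label{prop:acyclic}
Under the weak hypothesis $\Kos^{t+1}$ is acyclic. In other words, $\Kos^{t+1}\to M$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
The hypothesis localizes. So by induction on $d$ we may assume that $H_n(\Kos^{t+1})$ has finite length for all $n>0$.

\emph{Case $d\ge s$.} By Lemma \ref{lem:PS} it suffices to prove that $E^{q-n}(I^{t+1-n})=0$ for $q>d$ and $0\le n\le s$. Since $q-n\ge1$, this module is isomorphic to $E^{q-n+1}(R/I^{t+1-n})$. For $n\le1$ it vanishes because $q-n+1>d$. For $n\ge2$ it vanishes by $D_{t-1}$, because $q-n+1>s-n+1=g+(t+1-n)$.

\emph{Case $d<s$.} Here $K=R$, that is, $I=J$. If $I=R$ then $\Kos^{t+1}=\Kos$ is exact, so assume $I\ne R$. Then $g\le d$, and $\mu(J)\le d$ by $G_s$. A change of basis of $R^s$ respects the filtration, so we may assume that $a_{d+1}=\dots=a_s=0$. Then
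\[ \Kos^{t+1}\simeq\bigoplus_{k=0}^{s-d}\Sigma^k\Kos_d^{t+1-k}\otimes\Lambda^kR^{s-d}. \]
It therefore suffices to prove that $\Kos^j_d$ is exact for $d-g<j\le t+1$. For these $j$, the decomposition shows that the positive homology of $\Kos_d^j$ has finite length. Also $H_0(\Kos^j_d)=I^j/JI^{j-1}=0$, since $j\ge1$ and $I=J$.

We prove exactness by induction on $j$, together with the statement
\begin{equation}\tag{$*_j$}
E^q(\Kos^j_r)=0\quad\text{for all }q\ge d\text{ and }0\le r<d.
\end{equation}
The induction starts from $(*_{d-g})$. Since $d-g\le t-1$, Lemma \ref{lem:restriction} shows that $E^q(\Kos_r^{d-g})$ is a quotient of $E^q(\Kos_r)$ for $q\ge d$, and the latter is zero for $q>r$.

Now let $d-g<j\le t+1$ and assume $(*_{j-1})$. From \eqref{eq:add-generator} we get exact sequences
\[ E^{q-1}(\Kos_r^{j-1})\to E^q(\Kos^j_{r+1})\to E^q(\Kos^j_r)\to E^q(\Kos_r^{j-1}). \]
Hence each of the maps
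\[ E^q(\Kos^j_d)\to E^q(\Kos^j_{d-1})\to\dots\to E^q(\Kos^j_0)=E^q(I^j) \]
is injective for $q>d$ and surjective for $q\ge d$. By injectivity and (F1), $E^q(\Kos^j_d)=0$ for $q>d$. So $\Kos^j_d$ is acyclic by Lemma \ref{lem:PS}, and therefore exact. But then $E^q(\Kos^j_d)=0$ for every $q$, and surjectivity gives $(*_j)$.
\end{proof}

\subsection{The conormal module}

\begin{proposition}\label{prop:free}
Under the weak hypothesis, $I\cdot H_1(\Kos)=0$, and the images of $a_1,\dots,a_s$ form a basis of the $R/K$-module $J/KJ$.
\end{proposition}
\begin{proof}
Let $z\in R^s$ be a syzygy of $a_1,\dots,a_s$, that is, a cycle of degree $1$. The restriction of $\alpha_z$ to $\Sigma\Kos^t$ factors through
\[ z\wedge-\colon\Sigma\Kos^t\to\Kos^{t+1}. \]
This map is zero in $\Dcat(R)$, since its source lives in degrees $\ge1$ and its target is quasi-isomorphic to a module by Proposition \ref{prop:acyclic}. Corollary \ref{cor:annihilate} with $n=1$ now gives $I\cdot[z]=0$.

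Boundaries lie in $JR^s$, so $Iz\subset JR^s$, which means that $z\in KR^s$. As this holds for every syzygy, the surjection $R^s\to J$ becomes an isomorphism modulo $K$.
\end{proof}

\subsection{The trace map}
Assume the strong hypothesis. Following \cite[Theorem 4.9]{BW}, define a map in $\Dcat(R)$ by
\[ \tau_a\colon M\xleftarrow{\ \simeq\ }\Kos^{t+1}\subset\Kos\xrightarrow{\ \alpha\ }\Sigma^sR. \]
By Proposition \ref{prop:free}, evaluation at $a_1\wedge\dots\wedge a_s$ is an isomorphism $M\otimes_{R/K}\det(J/KJ)^*\to M$. Let $\tau$ be its composite with $\tau_a$. Put $\omega=\Sigma^s\RHom_R(R/K,R)\in\Dcat(R/K)$.

\begin{theorem}\label{thm:local}
Under the strong hypothesis:
\begin{enumerate}
\item the map $\tau$ is the same for every sequence of $s$ generators of $J$;
\item its adjoint $\tau^\dagger\colon M\otimes_{R/K}\det(J/KJ)^*\to\omega$ is an isomorphism.
\end{enumerate}
\end{theorem}
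\begin{proof}
(1) Let $a'_k=\sum_l\phi_{lk}a_l$ be another such sequence. The chain map $\Lambda^\bullet\phi$ from the Koszul complex of $a'$ to that of $a$ respects the filtrations. It is the identity in degree $0$ and $\det\phi$ in degree $s$. Hence $\tau_a=\det\phi\cdot\tau_{a'}$. Since $a'_1\wedge\dots\wedge a'_s=\det\phi\cdot a_1\wedge\dots\wedge a_s$, both sequences give the same $\tau$.

(2) We compute the modules $E^q(M)=E^q(\Kos^{t+1})$. They vanish for $q<s$ by (F1), because $KM=0$. For $q\ge s$ they are quotients of $E^q(\Kos)$, by Lemma \ref{lem:restriction} with $j=t+1$. So they vanish for $q>s$, and $E^s(M)$ is generated by $\tau_a$. The annihilator of $\tau_a$ contains $K$. Conversely, if $x\tau_a=0$ for some $x\in R$, then Corollary \ref{cor:annihilate} with $n=0$ and $z=x$ gives $Ix\subset J$, that is, $x\in K$. Thus
\[ R/K\to\RHom_R(M,\Sigma^sR),\qquad1\mapsto\tau_a \]
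is an isomorphism. By (F3), this map is obtained by applying the anti-equivalence $\RHom_{R/K}(-,\omega)$ to the adjoint $M\to\omega$ of $\tau_a$. So that adjoint is an isomorphism, and hence so is $\tau^\dagger$.
\end{proof}

\begin{remark}\label{rmk:ulrich}
In particular $E^q(R/K)=0$ for $q\ne s$, and $E^s(R/K)\simeq M$. If $K\ne R$, it follows from (F1) that $R/K$ is Cohen--Macaulay of codimension $s$ with canonical module $I^{t+1}/JI^t$. This is Ulrich's theorem, in the form stated in \cite[Theorem 3.1]{EU}.
\end{remark}

\subsection{Passage to schemes}\label{subsec:global}
Let $X$ be a Gorenstein scheme and let $J\subset I$ be coherent ideal sheaves. Put $K=J:I$ and $i\colon Q=Z(K)\to X$. As in \cite[\S4.6]{BW}, for $x\in Q$ set
\[ \ul s(x)=\mu(J_x),\qquad\ul t(x)=\max\{\ul s(x)-\codim I_x,\,-1\}. \]
We say that the weak or strong hypothesis holds at $x$ if it holds for $J_x\subset I_x$ with these values of $s$ and $t$. Recall that every point of $Q$ specializes to a closed point \cite[Tag 02IL]{Stacks}.

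\begin{proposition}\label{prop:global-free}
If the weak hypothesis holds at the closed points of $Q$, then $J/KJ$ is locally free of rank $\ul s$ on $Q$, and so $\ul s$ is locally constant. If the strong hypothesis holds at all points of $Q$, then $\ul t$ is locally constant on $Q\cap Z(I)$.
\end{proposition}
\begin{proof}
The coherent sheaf $J/KJ$ has free stalks at closed points by Proposition \ref{prop:free}, so it is locally free. Its rank at $x$ is $\mu(J_x)$ by Nakayama's lemma.

Let $x\in Q\cap Z(I)$, and consider the irreducible components of $Z(I)$ through $x$. If $\ul t(x)=-1$, they all have codimension $>\ul s(x)$. If $\ul t(x)\ge0$, then $D_1$ holds with $g=\codim I_x$. Localizing it at their generic points and using (F1), we see that they all have codimension exactly $g$. In either case $\ul t$ is constant near $x$ on $Q\cap Z(I)$.
\end{proof}

Assume now that the strong hypothesis holds at all points of $Q$. Away from $Z(I)$ the value of $t$ plays no role: there $\Kos^j=\Kos$ for all $j$, and $I^{t+1}/JI^t=\calO_Q$ for all $t$. So the sheaves $(I^{t+1}/JI^t)|_Q$ glue to a coherent sheaf $M=I^{\ul t+1}/JI^{\ul t}$ on $Q$, where near $x\in Q\cap Z(I)$ we use $t=\ul t(x)$.

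For a section $\sigma$ of a vector bundle $V$ with zero scheme $Z(J)$, we write $\Kos^j(V,\sigma)$ for the subcomplex of its Koszul complex with terms $I^{j-n}\Lambda^nV^*$.

\begin{theorem}\label{thm:global}
Assume that the strong hypothesis holds at all points of $Q$.
\begin{enumerate}
\item There is a map $\tau\colon i_*\Sigma^{-\ul s}(M\otimes\det(J/KJ)^*)\to\calO_X$ which at every point of $Q$ is the map of Theorem \ref{thm:local}, up to the shift. It is determined by its stalks at closed points.
\item Its adjoint $\tau^\dagger\colon M\otimes\det(J/KJ)^*\to\Sigma^{\ul s}i^!\calO_X$ is an isomorphism.
\item Suppose that $\ul s=s$ is constant on $Q$, that $\ul t=t$ is constant on $Q\cap Z(I)$, and that $Z(J)$ is the zero scheme of a section $\sigma$ of a rank $s$ bundle $V$. Then $V^*|_Q\simeq J/KJ$, so we may view $\tau$ as a map $i_*M\to\Sigma^s\det V^*$. On a neighborhood of $Q$ the map $\Kos^{t+1}(V,\sigma)\to i_*M$ is a quasi-isomorphism, and there $\tau$ is the composite
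\begin{equation}\label{eq:global-trace}
i_*M\xleftarrow{\ \simeq\ }\Kos^{t+1}(V,\sigma)\xrightarrow{\ \alpha\ }\Sigma^s\det V^*.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Start in the situation of (3). Proposition \ref{prop:free} gives $V^*|_Q\simeq J/KJ$. By Proposition \ref{prop:acyclic} and Remark \ref{rmk:module}, the left arrow in \eqref{eq:global-trace} is a quasi-isomorphism at each point of $Q$, hence near $Q$. By adjunction, \eqref{eq:global-trace} gives a map $M\otimes\det(J/KJ)^*\to\Sigma^si^!\calO_X$. Its stalks are the isomorphisms of Theorem \ref{thm:local}. In particular its target is a sheaf.

In general, extend a minimal generating set of $J_x$ to a neighborhood of $x\in Q$. By Proposition \ref{prop:global-free}, after shrinking the neighborhood we are in the situation of (3) with $V$ trivial. The resulting isomorphisms of sheaves have the same stalks on overlaps, by Theorem \ref{thm:local}(1). So they glue to an isomorphism $\tau^\dagger$, and we let $\tau$ be its adjoint. Uniqueness holds because a map of coherent sheaves is determined by its stalks at closed points.
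\end{proof}

\section{Euler classes of almost complete intersections}\label{sec:aci}

\subsection{The formula}
Let $X$ be a Gorenstein scheme of finite dimension on which $2$ is invertible. Let $\sigma$ be a section of a rank $s$ vector bundle $V$, with zero scheme $Z=Z(J)$. Let $I\supset J$ be a coherent ideal sheaf, and put
\[ Z_0=Z(I),\qquad i\colon Q=Z(J:I)\to X,\qquad L=\Sigma^s\det V^*,\qquad\Dual=\RiHom(-,L). \]
We make two assumptions.
\begin{enumerate}
\item[(a)] $Z_0$ is Cohen--Macaulay of pure codimension $s-1$.
\item[(b)] At each point of $Q$, the strong hypothesis holds with this $s$ and with $t=1$.
\end{enumerate}
Then $\ul s=s$ on $Q$ by Proposition \ref{prop:free}, and $\ul t=1$ on $Q\cap Z_0$. So Theorem \ref{thm:global} provides $\tau\colon I^2/JI\to L$ and the adjoint isomorphism $I^2/JI\simeq i^!L$. Let $c$ be the $i^!L$-valued form on $I/J$ given by multiplication.

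The Euler class $e(V,\sigma)$ is the class of the Koszul complex with the form of (F2). The groups $\GW$ and $\W$ and the hyperbolic map $\hyp$ are recalled in \S\ref{subsec:GW}.

\begin{theorem}\label{thm:euler}
Under assumptions \textup{(a)} and \textup{(b)}, the form $c$ is non-degenerate and
\[ e(V,\sigma)=i_*(c)+\hyp(\calO_{Z_0})\in\GW_Z(X,L). \]
In particular $e(V,\sigma)=i_*(c)$ in $\W_Z(X,L)$.
\end{theorem}

\begin{remark}\label{rmk:special}
In the situation of Theorem \ref{thm:B}, the local ring of $Z_0$ at a closed point $x$ is the quotient of $\calO_{Z,x}$ by its largest submodule of finite length. It has depth $\ge1$ and dimension $\le1$. Since $\dim\calO_{X,x}=s$, assumption (a) holds. Assumption (b) is the hypothesis of Theorem \ref{thm:B}, which is therefore a special case of Theorem \ref{thm:euler}.
\end{remark}

\begin{example}
Take $X=\mathbb P^2_k$, $V=\calO(2)\oplus\calO(3)$ and $\sigma=(xy,x^3)$. This is \cite[Example 5.9]{BW}, where it is observed that the Euler number has rank $6$ while $I/J$ has length $2$. Here $Z_0$ is the line $x=0$. Since $\det V^*\otimes\calO(1)^{\otimes2}\simeq\omega_X$, the pushforward to $\GW(k)$ involves a twist by $\calO(1)$. It sends $\hyp(\calO_{Z_0})$ to $\chi(\calO_{Z_0}(1))=2$ hyperbolic planes, which supply the missing rank $4$.
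\end{example}

\subsection{Review of forms and Lagrangians}\label{subsec:GW}
We use the same definitions as \cite[\S5.3]{BW}, namely those of \cite[\S\S2.3, 2.4]{CDH}. We work with complexes on $X$ having bounded coherent homology supported on $Z$. The space of forms on such a complex $P$ is $\Map(P,\Dual P)^{hC_2}$. As $2$ is invertible, a form up to homotopy is just a symmetric map $\varphi\colon P\to\Dual P$ in the derived category. It is \emph{non-degenerate} if $\varphi$ is an isomorphism. A \emph{Lagrangian} is then a map $u\colon N\to P$, together with a null-homotopy of the form $u^*\varphi$ that makes $N\to P\to\Dual N$ a cofiber sequence.

The group $\GW_Z(X,L)$ is generated by the non-degenerate forms under orthogonal sum, subject to the relation $[P,\varphi]=\hyp(N)$ for every Lagrangian $N\to P$. Here $\hyp(N)$ is the class of the hyperbolic form on $N\oplus\Dual N$. It is additive in exact triangles and satisfies $\hyp(\Dual N)=\hyp(N)$. The Witt group $\W_Z(X,L)$ is the quotient by all hyperbolic classes.

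The following criterion lets us work entirely in the ordinary derived category.

\begin{lemma}\label{lem:lagrangian}
Let $\varphi\colon P\to\Dual P$ be symmetric, let $u\colon N\to P$ be a map, and put $v=\Dual(u)\varphi$. Suppose that $N$ has homology in degrees $\ge0$, that $\Dual N$ is a sheaf, and that $N\xrightarrow{u}P\xrightarrow{v}\Dual N$ extends to an exact triangle. Then $\varphi$ is non-degenerate and $[P,\varphi]=\hyp(N)$.
\end{lemma}
\begin{proof}
The assumptions on degrees give $\Hom(\Sigma^nN,\Dual N)=0$ for all $n>0$.

The dual triangle begins $N\xrightarrow{\Dual v}\Dual P\xrightarrow{\Dual u}\Dual N$, and $\Dual v=\varphi u$ by symmetry. Extend $(\varphi,\id_{\Dual N})$ to a morphism $(f,\varphi,\id_{\Dual N})$ from the given triangle to its dual. Then $\Dual(v)(f-\id_N)=0$, so $f-\id_N$ factors through a map $N\to\Sigma^{-1}\Dual N$, which must vanish. Thus $f=\id_N$, and $\varphi$ is an isomorphism.

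The same vanishing says that $\Map(N,\Dual N)$ is discrete. The forms on $N$ are therefore a subset of $\Hom(N,\Dual N)$, and $u^*\varphi=vu$ is null as a form. Moreover $vu$ has only one null-homotopy, which must be the one that makes $N\to P\to\Dual N$ a cofiber sequence. So $u$ is a Lagrangian.
\end{proof}

\subsection{Proof of Theorem \ref{thm:euler}}
Write $\Kos$ for the Koszul complex of $\sigma$ and $\kappa\colon\Kos\to\Dual\Kos$ for its form. Let $\gamma\colon I/J\to\Dual(I/J)$ be the form $i_*(c)$, which is multiplication followed by $\tau$. Put $N=\Kos^1(V,\sigma)$, the kernel of $\Kos\to\calO_X/I$. The inclusions and the projections to $H_0$ form a commutative square
\[
\begin{CD}
N @>{\iota}>> \Kos\\
@V{\pi}VV @VV{\epsilon}V\\
I/J @>{\lambda}>> \calO_X/J.
\end{CD}
\]
Both $\iota$ and $\lambda$ are injective with cokernel $\calO_X/I$. So we have an exact sequence of complexes
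\begin{equation}\label{eq:lagrangian}
0\to N\xrightarrow{(\iota,\pi)}\Kos\oplus I/J\xrightarrow{(\epsilon,-\lambda)}\calO_X/J\to0.
\end{equation}

\textbf{Step 1.} \emph{There is an isomorphism $\beta\colon\calO_X/J\to\Dual N$ with $\Dual(\iota)\kappa=\beta\epsilon$.}

We must show that $\Dual N$ is a sheaf and that $\Dual\iota$ is an isomorphism on $H_0$. Both statements can be checked over the local rings of $X$, where $H_{s-q}(\Dual N)\simeq E^q(N)$. The module $H_0N=I/J$ is supported on $Q$, in codimension $\ge s$. For $n>0$ the module $H_nN=H_n\Kos$ is supported on $Z=Z_0\cup Q$, in codimension $\ge s-1$. So (F1) gives $E^q(N)=0$ for $q<s$.

By (a) and (F1), condition $D_1$ holds with $g=s-1$ at every point of $X$. Hence $E^q(\Kos)\to E^q(N)$ is bijective for $q\ge s$, by Lemma \ref{lem:restriction}. Since $E^q(\Kos)=0$ for $q>s$, the claim follows.

\textbf{Step 2.} \emph{We have $\Dual(\pi)\gamma=\beta\lambda$.}

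Both sides are maps of sheaves $I/J\to\Dual N$, and $I/J$ is supported on $Q$. So we may replace $X$ by a neighborhood of $Q$ on which $\tau$ is given by \eqref{eq:global-trace}. Since $N\wedge N\subset\Kos^2(V,\sigma)$, we then have a commutative diagram
\[
\begin{CD}
N\otimes^{\mathrm L}N @>{\wedge}>> \Kos^2(V,\sigma) @>{\alpha}>> L\\
@V{\pi\otimes\pi}VV @VV{\simeq}V @|\\
I/J\otimes^{\mathrm L}I/J @>{\mathrm{mult}}>> I^2/JI @>{\tau}>> L.
\end{CD}
\]
Indeed, the left square commutes already as a square of chain maps out of the underived tensor products. The diagram says that $\gamma$ and $\kappa$ pull back to the same form on $N$. Thus
\[ \Dual(\pi)\gamma\pi=\Dual(\iota)\kappa\iota=\beta\epsilon\iota=\beta\lambda\pi. \]
As $\pi$ is an isomorphism on $H_0$, the claim follows.

\textbf{Step 3.} Give $P=\Kos\oplus I/J$ the form $\varphi=\kappa\oplus(-\gamma)$, and put $u=(\iota,\pi)$. By Steps 1 and 2,
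\[ \Dual(u)\varphi=\beta\circ(\epsilon,-\lambda). \]
In view of \eqref{eq:lagrangian}, Lemma \ref{lem:lagrangian} applies. It shows that $\varphi$ is non-degenerate. Hence so is $\gamma$, and by (F3) so is $c$. The lemma also gives
\[ e(V,\sigma)+[I/J,-\gamma]=\hyp(N)=\hyp(\calO_X/J)=\hyp(I/J)+\hyp(\calO_{Z_0}). \]
Finally, the diagonal is a Lagrangian for $\gamma\oplus(-\gamma)$, so $i_*(c)+[I/J,-\gamma]=\hyp(I/J)$. Subtracting this from the previous identity proves the theorem. \qed

\begin{thebibliography}{CDH$^+$23}

\bibitem[AN72]{AN} M.~Artin and M.~Nagata, \emph{Residual intersections in Cohen--Macaulay rings}, J. Math. Kyoto Univ. \textbf{12} (1972), 307--323.

\bibitem[BH98]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Stud. Adv. Math. 39, Cambridge Univ. Press, 1998.

\bibitem[BW21]{BW} T.~Bachmann and K.~Wickelgren, \emph{On quadratically enriched excess and residual intersections}, arXiv:2112.05960.

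\bibitem[CDH$^+$23]{CDH} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, Selecta Math. (N.S.) \textbf{29} (2023).

\bibitem[CEU01]{CEU} M.~Chardin, D.~Eisenbud and B.~Ulrich, \emph{Hilbert functions, residual intersections, and residually $S_2$ ideals}, Compositio Math. \textbf{125} (2001), 193--219.

\bibitem[CNT19]{CNT} M.~Chardin, J.~Na\'eliton and Q.~H.~Tran, \emph{Cohen--Macaulayness and canonical module of residual intersections}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1601--1630.

\bibitem[Eis95]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[EU19]{EU} D.~Eisenbud and B.~Ulrich, \emph{Duality and socle generators for residual intersections}, J. reine angew. Math. \textbf{756} (2019), 183--226.

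\bibitem[Har66]{Har} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Has12]{Has} S.~H.~Hassanzadeh, \emph{Cohen--Macaulay residual intersections and their Castelnuovo--Mumford regularity}, Trans. Amer. Math. Soc. \textbf{364} (2012), 6371--6394.

\bibitem[HN16]{HN} S.~H.~Hassanzadeh and J.~Na\'eliton, \emph{Residual intersections and the annihilator of Koszul homologies}, Algebra Number Theory \textbf{10} (2016), 737--770.

\bibitem[HSV83]{HSV} J.~Herzog, A.~Simis and W.~V.~Vasconcelos, \emph{Koszul homology and blowing-up rings}, Lecture Notes in Pure and Appl. Math. 84, Dekker, 1983, 79--169.

\bibitem[HU88]{HU} C.~Huneke and B.~Ulrich, \emph{Residual intersections}, J. reine angew. Math. \textbf{390} (1988), 1--20.

\bibitem[Hun83]{Hun} C.~Huneke, \emph{Strongly Cohen--Macaulay schemes and residual intersections}, Trans. Amer. Math. Soc. \textbf{277} (1983), 739--763.

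\bibitem[PS73]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Ulr94]{Ulr} B.~Ulrich, \emph{Artin--Nagata properties and reductions of ideals}, Contemp. Math. \textbf{159} (1994), 373--400.

\bibitem[vSW11]{vSW} D.~van Straten and T.~Warmt, \emph{Gorenstein-duality for one-dimensional almost complete intersections, with an application to non-isolated real singularities}, arXiv:1104.3070.

\end{thebibliography}

\end{document}
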